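\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\br}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\row}{\operatorname{row}}

\begin{document}

\title[Large deviations at every depth for the multicolor BBS]{Large deviations for rows of every depth\\ in the randomized multicolor box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

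\begin{abstract}
The conserved quantities of the $\kappa$-color box-ball system form $\kappa$ Young diagrams. When $n$ sites are filled independently, Kuniba and Lyu proved a law of large numbers and a large deviations principle for a row of fixed index. We prove both in the whole range of indices for which the row length tends to infinity, for every diagram and every positive ball density. The speed is the typical length of the row. The rate function is determined by a deformed Q-system. For deep rows it becomes universal: it is Poissonian if two relevant densities differ, and it is given by a Toda boundary value problem if they coincide. The same results hold after conditioning on the highest states, with no monotonicity assumption on the density. The main tool is that each row length is additive under concatenation of configurations, up to an error which does not depend on the row.
\end{abstract}

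\maketitle

\section{Introduction}

\subsection{The basic $\kappa$-color BBS}

A state of the basic $\kappa$-color box-ball system (BBS) is a finite word $w$ in the letters $0,1,\dots,\kappa$, followed by infinitely many zeros. The letter $0$ is an empty box and $c\ge1$ is a ball of color $c$. In one time step the colors $\kappa,\dots,1$ are treated in this order, and the balls of each color jump, leftmost first, to the nearest empty box on their right. The dynamics preserves $\kappa$ Young diagrams $\mu^{(1)}(w),\dots,\mu^{(\kappa)}(w)$, whose definition is recalled in Section \ref{sec:energy}. The columns of $\mu^{(1)}$ are the soliton lengths. We write $\rho^{(a)}_i(w)$ for the length of the $i$th row of $\mu^{(a)}(w)$, and call $i$ the \emph{depth} of the row.

Let $\p=(p_0,\dots,p_\kappa)$ be a probability vector with positive entries. Let $X^{n,\p}$ be a word of $n$ independent letters with law $\p$. A word is \emph{highest} if each of its prefixes has at least as many letters $c-1$ as letters $c$, for $1\le c\le\kappa$. Let $Y^{n,\p}$ be $X^{n,\p}$ conditioned to be highest. Here is a special case of our results.

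\begin{corollary}\label{cor:q}
Let $p_c\propto q^c$ with $q>0$, let $1\le a\le\kappa$, and let $i=i_n\ge 1$.
\begin{enumerate}
\item[(i)] If $q<1$ and $\log_{1/q}n-i\to\infty$, then in probability
\[
\rho_i^{(a)}(Y^{n,\p})\sim n\,\frac{q^{i+a-1}(1-q)(1-q^a)(1-q^{\kappa+1-a})}{(1-q^{\kappa+1})(1-q^{i+a-1})(1-q^{i+a})}.
\]
Moreover, for $q<1$ and fixed $m$, the $m$th column of $\mu^{(a)}(Y^{n,\p})$ has length $\log_{1/q}n+O(1)$ in probability.
\item[(ii)] If $q\ge1$ and $i=o(\sqrt n)$, then in probability
\[
\rho_i^{(a)}(Y^{n,\p})\sim n\,\frac{a(\kappa+1-a)}{(\kappa+1)(i+a-1)(i+a)}.
\]
\end{enumerate}
\end{corollary}

The statement on columns confirms the heuristic estimate at the end of \cite{KL}.

\subsection{Background}

Levine, Lyu and Pike \cite{LLP} studied the rows and columns of fixed index for $\kappa=1$. For general $\kappa$, Kuniba, Lyu and Okado \cite{KLO} computed the equilibrium shape of the diagrams by the Thermodynamic Bethe Ansatz (TBA). The work closest to ours is that of Kuniba and Lyu \cite[Theorems 2.1 and 2.3]{KL}. For fixed $i$, they proved that $n^{-1}\rho^{(a)}_i(X^{n,\p})$ converges and satisfies a large deviations principle (LDP). Their rate function comes from the Perron eigenvalue of a matrix indexed by pairs of tableaux. They deduced the law of large numbers for $Y^{n,\p}$ when $p_0\ge\dots\ge p_\kappa$.

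Since then, Lewis, Lyu, Pylyavskyy and Sen \cite{LLPS} have found the scaling of the longest columns of $\mu^{(1)}$. Kuniba, Misguich and Pasquier \cite{KMP1,KMP2} have applied the TBA and generalized Q-systems to Gibbs ensembles and current fluctuations. Olla, Sasada and Suda \cite{OSS} have proved an LDP for a tagged soliton when $\kappa=1$. To our knowledge, rows of growing depth in the multicolor diagrams have not been treated, nor have large deviations or non-monotone densities for $Y^{n,\p}$.

The Markov chains used in \cite{KL} grow with $i$, so that method gives no uniformity in the depth. We replace it by a deterministic statement, Theorem \ref{thm:add}: up to an error bounded in terms of $a$ alone, $\rho_i^{(a)}$ is additive under concatenation and invariant under the crystal operators. We derive this from a last passage formula on a cylinder, Proposition \ref{prop:lpp}. That formula is only a tool here and we claim no priority for it. Formulas of this type were conjectured for all the diagrams, and proved for the first, by Lam, Pylyavskyy and Sakamoto \cite{LPS}; see also \cite{LLPS,IMSS}. We prove the form we need using the tropical representation of the plactic monoid of Johnson and Kambites \cite{JK}.

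\subsection{Notation}

Throughout, $N=\kappa+1$, $1\le a\le\kappa$ and $A=\min(a,N-a)$. We often drop the superscript $(a)$. The weight $\wt(w)$ is the vector of letter counts of $w$, and $\p^\lambda=\prod_cp_c^{\lambda_c}$. Partitions have parts $\lambda_0\ge\dots\ge\lambda_\kappa\ge 0$, and $s_\lambda$ is the Schur polynomial. The \emph{gaps} of a vector $\lambda$ are the numbers $\lambda_{c-1}-\lambda_c$. We write $f^{\lambda/\nu}$ for the number of standard tableaux of shape $\lambda/\nu$, and $(n)_k=n(n-1)\cdots(n-k+1)$. For a sequence, $\nabla y_j=y_j-y_{j-1}$ and $\Delta y_j=y_{j+1}-2y_j+y_{j-1}$. Positive constants $K$ may change from line to line. They never depend on $n$ or $i$.

\subsection{Organization}

Section \ref{sec:main} contains the main results. Sections \ref{sec:energy} and \ref{sec:add} are combinatorial and lead to Theorem \ref{thm:add}. We prove the concentration bound and the LDP for $X^{n,\p}$ in Section \ref{sec:X}, and for $Y^{n,\p}$ in Section \ref{sec:Y}. The rate function and the variance are computed in Section \ref{sec:TBA}.

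\section{Main results}\label{sec:main}

The limit of $n^{-1}\rho_i^{(a)}(X^{n,\p})$ found in \cite[Theorem 2.1]{KL} is
\begin{equation}\label{eq:eta}
\eta_i=\eta_i^{(a)}(\p)=\frac{s_{((i-1)^{a-1})}(\p)\,s_{(i^{a+1})}(\p)}{s_{((i-1)^a)}(\p)\,s_{(i^a)}(\p)}\in(0,1].
\end{equation}
Let $p^\downarrow_0\ge\dots\ge p^\downarrow_\kappa$ be the entries of $\p$ in decreasing order. We say that $a$ is \emph{separated} if $p^\downarrow_{a-1}>p^\downarrow_a$. Otherwise $a$ is \emph{tied of type $(r,b)$}, where $r$ is the number of indices $c$ with $p^\downarrow_c=p^\downarrow_a$ and $b$ is the number of these with $c<a$. As $i\to\infty$, $\eta_i$ decays exponentially in the first case, and $\eta_i\sim p^\downarrow_a\,b(r-b)\,i^{-2}$ in the second (see Subsection \ref{sub:Q}).

The conditioned word is governed by a different density $\hp$. Take the least concave majorant of $c\mapsto\sum_{l<c}\log p_l$ on $\{0,\dots,N\}$, and let $\hat p_c$ be proportional to the exponential of its slope on $[c,c+1]$. Then $\hp$ is weakly decreasing, and $\hp=\p$ if $\p$ is. This is the exponential tilt that appears for walks in cones in \cite{GR}.

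\begin{theorem}[Concentration for all rows]\label{thm:conc}
\leavevmode
\begin{enumerate}
\item[(i)] There is an absolute constant $K$ such that for all $\kappa,\p,a,i,n$ and $x\ge1$, with $s=n\eta_i^{(a)}(\p)$,
\[
\PP\Big(\big|\rho_i^{(a)}(X^{n,\p})-s\big|\ge KA\big(\sqrt{sx}+x\big)\Big)\le e^{-x}.
\]
\item[(ii)] For every $\p$, the same bound holds for $Y^{n,\p}$, with $s=n\eta_i^{(a)}(\hp)$ and with $K$ depending only on $\p$.
\end{enumerate}
\end{theorem}

Thus, along any sequence $i=i_n$, the row length $\rho_i$ tends to infinity in probability if and only if $s\to\infty$, and then $\rho_i/s\to1$ in probability. Taking $x=3\log n$, we also see that $\rho_i/s\to1$ almost surely, uniformly over the rows with $s\ge\omega_n\log n$, for any $\omega_n\to\infty$.

Next we determine
\[
\Lambda_i(t)=\lim_{n\to\infty}n^{-1}\log\EE\exp\big(t\rho_i^{(a)}(X^{n,\p})\big),\qquad t\in\mathbb R.
\]
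Put $\theta_j^{(c)}=t\,\one(c=a,\ j\ge i)$ and consider the deformed Q-system
\begin{equation}\label{eq:Q}
\big(Q_j^{(c)}\big)^2=Q^{(c)}_{j-1}Q^{(c)}_{j+1}+e^{\theta_j^{(c)}}Q_j^{(c-1)}Q_j^{(c+1)}\qquad(1\le c\le\kappa,\ j\ge1),
\end{equation}
with $Q_0^{(c)}=Q_j^{(0)}=1$ and $Q_j^{(N)}=(p_0\cdots p_\kappa)^j$. Its continuum counterpart is the Toda system
\begin{equation}\label{eq:Toda}
\zeta_c''(x)=\frac{c(r-c)}{x^2}\Big(1-e^{t\one(c=b,\,x>1)}\,e^{\zeta_{c-1}(x)+\zeta_{c+1}(x)-2\zeta_c(x)}\Big)\qquad(1\le c<r,\ x\neq1),
\end{equation}
with $\zeta_0=\zeta_r=0$.

\begin{theorem}[Rate function]\label{thm:rate}
Let $t\in\mathbb R$.
\begin{enumerate}
\item[(i)] The system \eqref{eq:Q} has exactly one positive solution for which $\log\big(Q_j^{(c)}/s_{(j^c)}(\p)\big)$ is bounded. For this solution,
\begin{equation}\label{eq:Lambda}
e^{\Lambda_i(t)}=Q_1^{(1)}=1+(e^t-1)\,\frac{Q_{i-1}^{(a-1)}Q_i^{(a+1)}}{Q_{i-1}^{(a)}Q_i^{(a)}}.
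\end{equation}
\item[(ii)] The system \eqref{eq:Toda} has exactly one bounded $C^1$ solution on $(0,\infty)$ with $\zeta(0+)=0$. Moreover,
\[
\lim_{i\to\infty}\frac{\Lambda_i(t)}{\eta_i}=
\begin{cases}
e^t-1&\text{if $a$ is separated},\\
\Psi_{r,b}(t):=(e^t-1)\,e^{\zeta_{b-1}(1)+\zeta_{b+1}(1)-2\zeta_b(1)}&\text{if $a$ is tied of type $(r,b)$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[LDP for all rows]\label{thm:LDP}
Let $i_n$ be constant or tend to infinity.
\begin{enumerate}
\item[(i)] Suppose $s_n=n\eta^{(a)}_{i_n}(\p)\to\infty$. Put $\Psi=\lim_n\Lambda_{i_n}/\eta_{i_n}$ and $\Psi^*(u)=\sup_t\,[ut-\Psi(t)]$. Then $\Psi^*$ is a good rate function which vanishes only at $1$. For every Borel set $F\subseteq\mathbb R$, the probabilities $P_n=\PP\big(\rho_{i_n}^{(a)}(X^{n,\p})/s_n\in F\big)$ satisfy
\[
-\inf_{\mathring F}\Psi^*\le\liminf_{n\to\infty}\frac{\log P_n}{s_n}\le\limsup_{n\to\infty}\frac{\log P_n}{s_n}\le-\inf_{\bar F}\Psi^*.
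\]
\item[(ii)] For every $\p$, the same holds for $Y^{n,\p}$, with $s_n$ and $\Psi$ computed from $\hp$.
\end{enumerate}
\end{theorem}

Every sequence $i_n$ has a subsequence of one of these two kinds, and rows with bounded $s_n$ have tight length. So the theorem covers the whole range of diverging rows. For constant $i$, part (i) is the LDP of \cite{KL}; Remark \ref{rem:domain} gives the exact interval on which its rate function is finite.

\begin{example}
For deep rows with $a$ separated, $\Psi^*(u)=u\log u-u+1$ on $[0,\infty)$. For the type $(2,1)$, write $e^t=\cosh^2\vartheta$, where $\vartheta$ is imaginary of modulus less than $\pi/2$ if $t<0$. The solution of \eqref{eq:Toda} is
\[
xe^{\zeta_1(x)}=\frac{\sinh\vartheta x}{\vartheta}\quad(x\le1),\qquad xe^{\zeta_1(x)}=\frac{\sinh\vartheta}{\vartheta}+(x-1)\cosh\vartheta\quad(x\ge1).
\]
Hence $\Psi_{2,1}(t)=\vartheta^2$. For $\kappa=1$ this agrees with the renewal description of the large oscillations of Brownian motion by Neveu and Pitman \cite{NP}; see also \cite{Pe}. \hfill$\blacktriangle$
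\end{example}

The two cases also differ at the scale of typical fluctuations.

\begin{theorem}[CLT for deep rows]\label{thm:CLT}
Suppose $i_n\to\infty$ and $s_n=n\eta_{i_n}^{(a)}(\p)\to\infty$. Then $(\rho^{(a)}_{i_n}(X^{n,\p})-s_n)/\sqrt{s_n}$ converges in law to a centered Gaussian with variance $\sigma^2$. If $a$ is separated, then $\sigma^2=1$. If $a$ is tied of type $(r,b)$, then $\sigma^2$ is the $(b,b)$ entry of $(I+4CD)^{-1/2}$, where $C$ is the Cartan matrix of $sl_r$ and $D=\operatorname{diag}(c(r-c))_{1\le c<r}$. In particular $\sigma^2=1/3$ for $r=2$.
\end{theorem}

\section{The energy matrix and paths on a cylinder}\label{sec:energy}

\subsection{The carrier}

We recall the construction of \cite[Section 3]{KL}. Let $T$ be a semistandard tableau of shape $(i^a)$, with row word $\row(T)$ read from the bottom row to the top row. For each letter $x$ there is a unique pair $(y,S)$, with $y$ a letter and $S$ a tableau of shape $(i^a)$, such that $x\row(T)$ and $\row(S)y$ are Knuth equivalent. Row insertion of $y$ into $S$ produces either the shape $(i+1,i^{a-1})$ or the shape $(i^a,1)$. The local energy $H(T,x)$ is $0$ in the first case and $1$ in the second.

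Let $\Gamma_0$ be the tableau of shape $(i^a)$ whose $k$th row consists of the letter $k-1$. Given $w=w_1\cdots w_n$, let $\Gamma_t$ be the tableau $S$ produced by $(\Gamma_{t-1},w_t)$. The diagram $\mu^{(a)}(w)$ is defined by
\[
\rho_1(w)+\dots+\rho_i(w)=E_i(w):=\sum_{t=1}^nH(\Gamma_{t-1},w_t).
\]

\subsection{A last passage formula}

Let $\mathcal L$ be the set of strictly increasing integer sequences $u=(u_k)_{k\in\mathbb Z}$ with $u_{k+a}=u_k+N$, ordered entrywise. It is closed under the entrywise minimum $\wedge$ and maximum $\vee$. Since $\one(x\in u)=\sum_k\one(u_k=x)$, we have
\begin{equation}\label{eq:mod}
\one(x\in u)+\one(x\in v)=\one(x\in u\wedge v)+\one(x\in u\vee v).
\end{equation}
Define the shift by $u[m]_k=u_{k-m}$, so that $u[1]<u$. We identify each $a$-subset $J=\{J_1<\dots<J_a\}$ of $\{0,\dots,\kappa\}$ with its extension to an element of $\mathcal L$. Every element of $\mathcal L$ equals $J[m]$ for a unique pair $(J,m)$. The subsets $O=\{0,\dots,a-1\}$ and $V=\{N-a,\dots,\kappa\}$ satisfy
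\begin{equation}\label{eq:sand}
O\le J\le V\le O[-A]\qquad\text{for every $a$-subset $J$}.
\end{equation}
For $a$-subsets $I$ and $J$, let $d(I,J)$ be the least $m\ge0$ such that $J_k\le I_{k+m}$ for $1\le k\le a-m$. Then $J[m]\le I[l]$ if and only if $m-l\ge d(I,J)$.

A \emph{path} from $u$ to $v$ is a chain $u\ge u^1\ge\dots\ge u^n\ge v$ in $\mathcal L$. Put
\[
G_w(u,v)=\max_{\text{paths from $u$ to $v$}}\ \sum_{t=1}^n\one(w_t\in u^t),
\]
which is $-\infty$ unless $u\ge v$. Note that $G_w(u[1],v[1])=G_w(u,v)$.

\begin{proposition}\label{prop:lpp}
For every word $w$ of length $n$,
\[
E_i(w)=\min_{m\ge0}\,\big[\,n-G_w(O,O[m])+im\,\big].
\]
\end{proposition}

For an $a$-subset $J$, let $g_J(w)$ be the maximum of $\sum_t\one(w_t\in I^t)$ over increasing chains $J\le I^1\le\dots\le I^n$ of $a$-subsets. By \cite[Section 2]{JK}, $g_J(w)$ depends only on the Knuth class of $w$. Call a word \emph{$J$-admissible} if each strictly decreasing subsequence, of length $k$ say, has $k\le a$ and first letter at least $J_k$.

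\begin{lemma}\label{lem:adm}
The number $g_J(w)$ is the largest length of a $J$-admissible subsequence of $w$.
\end{lemma}

\begin{proof}
Suppose that $s<t$ and $w_s=I^s_k>I^t_l=w_t$ for an increasing chain. Then $l<k$. It follows that the letters collected by the chain form a $J$-admissible word.

Conversely, let $z$ be $J$-admissible. Let $h(t)$ be the largest length of a strictly decreasing subsequence of $z$ starting at position $t$. Suppose that $s<t$ and $h(s)\le h(t)$. A longest such subsequence from $t$ has at most $h(s)-1$ letters smaller than $z_s$, so
\begin{equation}\label{eq:h}
z_t\ge z_s+h(t)-h(s).
\end{equation}
For $1\le k\le a$, let $I^t_k$ be the maximum of $J_k$ and of the numbers $z_s+k-h(s)$ with $s\le t$ and $h(s)\le k$. This is strictly increasing in $k$ and weakly increasing in $t$. By \eqref{eq:h} and admissibility, $I^t_{h(t)}=z_t$. Replacing $I_k^t$ by $\min(I^t_k,V_k)$ gives a chain of $a$-subsets above $J$. It still collects $z_t$: if $z_t=I^t_k>V_k$, then $z_t=V_l<I^t_l$ for some $l>k$.
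\end{proof}

We abbreviate $g_J(\row(S)y)$ to $g_J(Sy)$, and similarly for other words.

\begin{lemma}\label{lem:step}
If $(T,x)$ produces $(y,S)$ and $H=H(T,x)$, then for every $a$-subset $J$,
\[
\max_I\,\big[g_I(Sy)-i\,d(I,J)\big]=g_J(S)+1-H.
\]
\end{lemma}

\begin{proof}
We start with the upper bound. Greene's theorem gives $g_O(S)=ai$ and $g_O(Sy)=ai+1-H$. Take optimal chains for $g_I(Sy)$ and $g_O(S)$, and append $V$ to the second. By \eqref{eq:mod}, their meet and join give $g_I(Sy)+g_O(S)\le g_O(Sy)+g_I(S)$. Hence $g_I(Sy)\le g_I(S)+1-H$.

Next, let $z$ be an $I$-admissible subsequence of $\row(S)$, and delete the positions with $h(t)\le d:=d(I,J)$. By \eqref{eq:h}, each level set of $h$ is weakly increasing and so has at most $i$ letters. A remaining strictly decreasing subsequence of length $k$ starts at a position with $h(t)\ge k+d$, so its first letter is at least $I_{k+d}\ge J_k$. Thus $g_I(S)-id\le g_J(S)$, which proves the upper bound.

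For the lower bound with $H=1$, take $I=J$. If $H=0$, then $y$ is at least every letter in the top row of $S$. Let $z$ be a longest $J$-admissible subsequence of $\row(S)$. If $z$ meets the top row, its last letter is at most $y$. Then $zy$ is $J$-admissible, and we take $I=J$ again. Otherwise $z$ lies in the lower $a-1$ rows, so its strictly decreasing subsequences have length at most $a-1$. Append to $z$ the whole top row and then $y$. The resulting word has length $g_J(S)+i+1$. It is $I$-admissible for $I_1=0$ and $I_k=\max(J_{k-1},k-1)$, $2\le k\le a$, and we have $d(I,J)\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lpp}}]
Put $W_t(J)=\max_m[G_{w_1\cdots w_t}(O,J[m])-im]$. Then
\[
W_0(J)=-i\,d(O,J),\qquad W_t(J)=\max_I\big[W_{t-1}(I)+\one(w_t\in I)-i\,d(I,J)\big].
\]
We claim that $W_t(J)=t-E_i(w_1\cdots w_t)+g_J(\Gamma_t)-ai$. A longest $J$-admissible subsequence of $\row(\Gamma_0)$ consists of the bottom $a-d(O,J)$ rows, which gives the case $t=0$. For the induction step, note that $g_I(xT)=\max_{I'\ge I}[\one(x\in I')+g_{I'}(T)]$, and that $d(I',J)\le d(I,J)$ for $I'\ge I$. Therefore
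\[
\max_I\big[g_I(T)+\one(x\in I)-i\,d(I,J)\big]=\max_I\big[g_I(xT)-i\,d(I,J)\big].
\]
As $g_I(xT)=g_I(Sy)$, Lemma \ref{lem:step} proves the claim. Now take $t=n$ and $J=O$.
\end{proof}

\section{Approximate additivity of the rows}\label{sec:add}

We use the usual crystal structure on words (see \cite{BS}). For $\beta=\alpha+1$, scan a word from the left and match each $\beta$ with the nearest earlier unmatched $\alpha$, if there is one. The crystal operators for this pair change one unmatched letter from $\alpha$ to $\beta$ or back, and preserve the matching. The connected component of $w$ contains exactly one highest word $w^+$. We call $\nu=\wt(w^+)$ the \emph{shape} of the component. The weight generating function of the component is $s_\nu$, and there are $f^\nu$ components of shape $\nu$. Put
\[
\br_i(w)=\rho_i(w^+).
\]

\begin{theorem}\label{thm:add}
For all words $w,w'$ and all $i\ge1$,
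\begin{gather}
0\le\rho_i(w)-\br_i(w)\le A,\label{eq:close}\\
0\le\br_i(ww')-\br_i(w)-\br_i(w')\le2A.\label{eq:add}
\end{gather}
\end{theorem}

For $u\ge v$, let $D_w(u,v)=G_w(u,v[1])-G_w(u,v)\ge0$ be the gain from one more unit of winding.

\begin{lemma}\label{lem:mono}
If $u'\ge u\ge v\ge v'$, then $D_w(u',v')\le D_w(u,v)$.
\end{lemma}

\begin{proof}
Taking the meet and the join of two optimal paths and using \eqref{eq:mod}, we get
\begin{align*}
G_w(u',v[1])+G_w(u,v)&\le G_w(u',v)+G_w(u,v[1]),\\
G_w(u',v'[1])+G_w(u'[1],v[1])&\le G_w(u',v[1])+G_w(u'[1],v'[1]).
\end{align*}
The first line says $D_w(u',v)\le D_w(u,v)$. By shift invariance, the second says $D_w(u',v')\le D_w(u',v)$.
\end{proof}

In particular $D_w(O,O[m])$ is weakly decreasing in $m$. Since $G_w(O,O[m])=n$ for large $m$, Proposition \ref{prop:lpp} becomes $E_i(w)=\sum_{m\ge0}\min(i,D_w(O,O[m]))$. Hence
\begin{equation}\label{eq:rho}
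\rho_i(w)=\#\{m\ge0:D_w(O,O[m])\ge i\}.
\end{equation}

The next lemma is a cylindrical relative of the invariance of last passage values under Pitman transforms (cf.\ \cite{BBO,DOV}).

\begin{lemma}\label{lem:crystal}
We have $G_w(V,O[m])=G_{w^+}(O,O[m])$ for all $m\ge0$. Consequently,
\begin{equation}\label{eq:br}
\br_i(w)=\#\{m\ge0:D_w(V,O[m])\ge i\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix letters $\alpha$ and $\beta=\alpha+1$. Let $J$ be an $a$-subset which contains $\beta$ if it contains $\alpha$. Consider a path from $u^0=J$ to $u^{n+1}=O[m]$. Let $\mathcal I_k$ be the set of times $t\in[1,n]$ at which $u^t_k$ is the only entry of $u^t$ in $\{\alpha,\beta\}$. These sets are disjoint intervals.

If $t=\min\mathcal I_k$, then $u_k^{t-1}\ge\beta$. Otherwise $u_k^{t-1}=\alpha$ and $u^{t-1}_{k+1}\ge u^t_{k+1}>\beta$, which contradicts the minimality of $t$ or the choice of $J$. Similarly $u_k^{t+1}\le\alpha$ for $t=\max\mathcal I_k$, because $O$ contains $\alpha$ if it contains $\beta$. We may therefore replace $(u^t_k)_{t\in\mathcal I_k}$ by any sequence $\beta\cdots\beta\alpha\cdots\alpha$, do the same for its periodic copies, and still have a path. The sets $\mathcal I_k$, and the collected letters other than $\alpha$ and $\beta$, do not change.

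With the best replacement, the number of letters $\alpha,\beta$ collected in $\mathcal I_k$ equals the number of such letters in $\mathcal I_k$ minus the number of matched pairs lying inside $\mathcal I_k$. The crystal operators for $(\alpha,\beta)$ preserve this quantity. Outside $\bigcup_k\mathcal I_k$, the path contains both of $\alpha,\beta$ or neither. So these operators preserve $G_w(J,O[m])$. Since $J=V$ is allowed for every pair, $G_w(V,O[m])=G_{w^+}(V,O[m])$.

Now let $w$ be highest, and suppose $J_k=\beta$ and $\alpha\notin J$. If a path from $J$ has $u^1_k=\beta$, then $\mathcal I_k$ is a prefix of $[1,n]$, and nothing is lost by using $\alpha$ throughout $\mathcal I_k$. Hence $G_w(J,O[m])$ is unchanged when $\beta$ is replaced by $\alpha$ in $J$. Such replacements lead from $V$ to $O$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:add}}]
By \eqref{eq:sand}, shift invariance and Lemma \ref{lem:mono},
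\[
D_w(O,O[m+A])\le D_w(V,O[m])\le D_w(O,O[m]).
\]
Together with \eqref{eq:rho} and \eqref{eq:br}, this gives \eqref{eq:close}.

Let $m=\br_i(ww')$. Choose $z=J[k]$, with $0\le k\le m$, such that
\[
G_{ww'}(V,O[m])=G_w(V,z)+G_{w'}(z,O[m]).
\]
We can build a path from $V$ to $O[m+1]$ through either $z[1]$ or $z$. So $D_w(V,z)$ and $D_{w'}(z,O[m])$ are both at most $D_{ww'}(V,O[m])<i$. As $O[k]\le z\le V[k]$, Lemma \ref{lem:mono} gives $D_w(V,O[k])<i$ and $D_{w'}(V[k],O[m])<i$. Thus $\br_i(w)\le k$ and $\br_i(w')\le m-k$.

If $k>A$, paths to $O[m-1]$ through $z[-1]$ give $D_w(V,z[-1])\ge D_{ww'}(V,O[m-1])\ge i$. Since $V\ge O[k-1-A]\ge z[-1]$, Lemma \ref{lem:mono} yields $\br_i(w)\ge k-A$. If $m-k>A$, paths to $O[m-1]$ through $z$ give $D_{w'}(z,O[m-1])\ge i$. Since $z\ge V[k+A]\ge O[m-1]$, we get $\br_i(w')\ge m-k-A$. Both lower bounds are trivial in the remaining cases, and \eqref{eq:add} follows.
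\end{proof}

\section{Proof of limit theorems for the rows}\label{sec:X}

By \eqref{eq:close}, it suffices to prove all our results for $\br=\br_i$. In this section we write $X^n=X^{n,\p}$, $\eta=\eta_i$ and $s=n\eta$.

\begin{lemma}\label{lem:basic}
The limit $\Lambda_i(t)$ exists and is a symmetric function of $\p$. For all $n,k\ge1$ and $t\in\mathbb R$,
\begin{gather}
s-2A\le\EE\br(X^n)\le s,\qquad\big|\log\EE e^{t\br(X^n)}-n\Lambda_i(t)\big|\le2A|t|,\label{eq:fekete}\\
\PP\big(\br(X^n)>4A(k-1)\big)\le s^k/k!.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
The existence of the limit and \eqref{eq:fekete} follow from \eqref{eq:add} and Fekete's lemma, since $n^{-1}\EE\br(X^n)\to\eta$ by \cite[Theorem 2.1]{KL}. A component of shape $\nu$ has probability $s_\nu(\p)$, which gives the symmetry.

Let $\tau$ be the first $n$ with $\br(X^n)\ge1$. By \eqref{eq:add}, $\br(X^n)$ is weakly increasing in $n$, so $\PP(\tau\le n)\le n\eta$. Thus $\tau$ stochastically dominates a uniform variable on $[0,1/\eta]$. Restarting after each such time cuts the infinite word into independent pieces, of lengths $\tau_1,\tau_2,\dots$, and $\PP(\tau_1+\dots+\tau_k\le n)\le s^k/k!$.

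A single letter has $\br=0$, so each complete piece has $\br\le2A$ by \eqref{eq:add}. If $X^n$ contains exactly $j$ complete pieces, the remainder has $\br=0$, and \eqref{eq:add} gives $\br(X^n)\le4Aj$. This proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conc} (i)}]
All constants in this proof are absolute. Cut $X^n$ into at most $s+1$ blocks of length at most $\lceil1/\eta\rceil\le2/\eta$. Let $B_k$ be the value of $\br$ on the $k$th block. By \eqref{eq:tail}, $\EE e^{B_k/A}\le K$. By \eqref{eq:add}, $\br(X^n)-B_k$ exceeds a function of the other blocks by an amount in $[0,4A]$. So when the blocks are revealed one by one, the $k$th martingale difference of $\br(X^n)$ has absolute value at most $B_k+\EE B_k+4A$. Using $e^y\le1+y+y^2e^{|y|}$, we obtain
\begin{equation}\label{eq:mgf}
\log\EE e^{t(\br(X^n)-\EE\br(X^n))}\le KA^2t^2(s+1)\qquad\text{for }|t|\le1/(2A).
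\end{equation}
Chernoff's bound and \eqref{eq:fekete} finish the proof.
\end{proof}

The next proof takes the existence of $\Psi$ from Theorem \ref{thm:rate}, whose proof does not use Theorem \ref{thm:LDP}. It applies to any sequence of pairs $(n,i)$ along which $s\to\infty$ and $\Lambda_i/\eta_i\to\Psi$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:LDP} (i)}]
By \eqref{eq:fekete}, $s^{-1}\log\EE e^{t\br(X^n)}\to\Psi(t)$, which is finite for all $t$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the upper bound and the goodness of $\Psi^*$. By Jensen's inequality and \eqref{eq:mgf}, $t\le\Psi(t)$ for all $t$ and $\Psi(t)\le t+KA^2t^2$ near $0$. So $\Psi^*$ vanishes exactly at $1$.

For the lower bound, fix $u$ with $\Psi^*(u)<\infty$, and $\eps>0$. Cut $X^n$ into blocks of length $L=\lceil2A/(\eps\eta)\rceil$ and one shorter block. Let $\Sigma$ be the sum of the values of $\br$ on the blocks. Then $|\br(X^n)-\Sigma|\le\eps s$ by \eqref{eq:add}. The numbers $L\eta$ are bounded away from $0$ and $\infty$. So by \eqref{eq:tail}, every subsequence has a further subsequence along which $(L\eta)^{-1}\log\EE e^{t\br(X^L)}$ converges for all $t$ to a smooth function $\Psi_\eps(t)$. Along it, $\Sigma/s$ satisfies the full LDP with speed $s$ and rate function $\Psi_\eps^*$, again by the G\"artner--Ellis theorem.

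By \eqref{eq:fekete}, $\Psi(t)\le\Psi_\eps(t)+\eps|t|$. Taking Legendre transforms gives $\min_{|v-u|\le\eps}\Psi^*_\eps(v)\le\Psi^*(u)$. Hence
\[
\liminf_{n\to\infty}s^{-1}\log\PP\big(|\br(X^n)/s-u|<3\eps\big)\ge-\Psi^*(u).\qedhere
\]
\end{proof}

\section{Conditioning on the highest states}\label{sec:Y}

Even for monotone $\p$, dividing by the probability of being highest can cost a power of $n$. That is too much when $s=O(\log n)$, so we need comparisons that lose only constants. In this section $X^k=X^{k,\hp}$ and $S_k=\wt(X^k)$, and constants may depend on $\p$.

\subsection{Comparison with independent letters}

\begin{lemma}\label{lem:schur}
Let $\mathbf q$ be a weakly decreasing positive vector. Uniformly in the partition $\nu$,
\[
s_\nu(\mathbf q)\asymp\mathbf q^\nu\prod_{c<c',\ q_c=q_{c'}}(\nu_c-\nu_{c'}+c'-c).
\]
\end{lemma}

\begin{proof}
The classes of equal $q_c$ define a Levi subalgebra of $gl_N$. By Weyl's dimension formula, the right side is a constant times the character at $\mathbf q$ of its irreducible module of highest weight $\nu$. The irreducible $gl_N$-module contains that module, and is a quotient of the module parabolically induced from it. Induction multiplies the character by $\prod_{q_c>q_{c'}}(1-q_{c'}/q_c)^{-1}$.
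\end{proof}

Let $\gamma_c\ge0$ be the excess at $c$ of the concave majorant defining $\hp$ over the original function. Call the $c$th gap \emph{pinned} if $\gamma_c>0$; in that case $\hat p_{c-1}=\hat p_c$. Summation by parts shows that, for a highest word $w$ of length $n$ and weight $\lambda$,
\[
\PP(Y^{n,\p}=w)=\frac{\hp^\lambda\phi(\lambda)}{Z_n},\qquad\phi(\lambda)=\exp\Big(-\sum_{c=1}^\kappa\gamma_c(\lambda_{c-1}-\lambda_c)\Big),
\]
where $Z_n$ is a normalization. Put $n_0=\binom N2$, $l_c=\lambda_c+\kappa-c$ and $\Pi(l)=\prod_{c<c'}(l_c-l_{c'})$. Frobenius' formula $f^\lambda=n!\,\Pi(l)/\prod_cl_c!$ reads
\begin{equation}\label{eq:frob}
f^\lambda\hp^\lambda=\text{const}\cdot\frac{n!}{(n+n_0)!}\,\Pi(l)\,\PP(S_{n+n_0}=l).
\end{equation}
Let $\Phi(l)=\Pi(l)\phi(l)$ for strictly decreasing $l$, and $\Phi(l)=0$ otherwise. Then
\begin{equation}\label{eq:wt}
Z_n\asymp n^{-n_0}\,\EE\Phi(S_{n+n_0}),\qquad\PP(\wt Y^{n,\p}=\lambda)=\frac{\Phi(l)\PP(S_{n+n_0}=l)}{\EE\Phi(S_{n+n_0})}.
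\end{equation}
We use two standard consequences of Stirling's formula, for integer vectors $l$ with sum $n$:
\begin{equation}\label{eq:llt}
\PP(S_n=l)\le Kn^{-\kappa/2}e^{-|l-n\hp|^2/(Kn)},\qquad\PP(S_n=l)\asymp n^{-\kappa/2}\ \text{ if }|l-n\hp|=O(\sqrt n).
\end{equation}

\begin{lemma}\label{lem:Z}
There is an exponent $\beta$ such that $\EE\Phi(S_n)\asymp n^\beta$ for large $n$. For $\delta>0$ and $k\le(1-\delta)n$,
\[
\EE[\Phi(S_n)\mid S_k]\le K_\delta\,n^\beta\big(1+|S_k-k\hp|/\sqrt n\big)^{n_0}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the number of pinned gaps. Let $n_1$ count the pairs $c<c'$ with $\hat p_c>\hat p_{c'}$. Let $n_2$ count the other pairs for which some gap between $c$ and $c'$ is not pinned. Put $\beta=n_1+(n_2-g)/2$. The remaining factors of $\Pi$ are absorbed by $\phi^{1/2}$, so for strictly decreasing $l\ge0$ with sum $n$,
\[
\Phi(l)\le Kn^{n_1}\big(\sqrt n+|l-n\hp|\big)^{n_2}\phi(l)^{1/2}.
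\]
Apply \eqref{eq:llt} to $S_n-S_k$ and sum over the $\kappa$ gaps of $l$. Each pinned gap contributes $O(1)$ and each other gap contributes $O(\sqrt n)$. This proves the upper bounds, including the case $k=0$.

For the lower bound, let each pinned gap range over $[1,N]$, and let each other gap exceed the corresponding gap of $n\hp$ by an amount in $[\sqrt n,2\sqrt n]$. Integer gaps come from an integer vector with sum $n$ exactly when the first gap lies in a residue class modulo $N$ determined by the others. So we get at least $n^{(\kappa-g)/2}/K$ vectors $l$. Each has $\Phi(l)\ge n^{n_1+n_2/2}/K$ and probability at least $n^{-\kappa/2}/K$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\delta,\alpha\in(0,1)$. There is a constant $K$ with the following property. For every interval $I\subseteq[1,n]$ of length $k\le(1-\delta)n$ and every union $\mathcal A$ of components of words of length $k$,
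\[
\PP(Y^{n,\p}|_I\in\mathcal A)\le K\,\PP(X^k\in\mathcal A)^\alpha.
\]
\end{proposition}

\begin{proof}
Let $\mathcal C$ be a component of shape $\nu$. The number of highest words of weight $\lambda$ whose restriction to $I$ lies in $\mathcal C$ is the coefficient of $s_\lambda$ in $s_\nu s_{(1)}^{n-k}$. This is $f^{\lambda/\nu}$, wherever $I$ is located. Okounkov and Olshanski \cite[Theorems 8.1 and 11.1]{OO} proved that
\[
\frac{f^{\lambda/\nu}}{f^\lambda}=\frac1{(n)_k}\sum_T\prod_{(x,y)\in\nu}\big(\lambda_{T(x,y)}-y+x\big).
\]
Here $(x,y)$ is the box in row $x\ge1$ and column $y\ge1$, and $T$ runs over the fillings of $\nu$ by $0,\dots,\kappa$ that decrease weakly along rows and strictly down columns.

If a product has a negative factor, then the factor in the first row of the same column is negative. The factors in the first row start at a nonnegative integer and drop by at most one at each step, so such a product vanishes. The boxes with entry $c$ have distinct contents $y-x\ge c-\kappa$. So if $T$ has weight $m$, its product is at most $\prod_c(l_c)_{m_c}$. The weights of the fillings $T$ are those of the words in $\mathcal C$. Therefore
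\[
\frac{f^{\lambda/\nu}}{f^\lambda}\le\frac{(n+n_0)_k}{(n)_k}\,\PP(X^k\in\mathcal C\mid S_{n+n_0}=l)\le\delta^{-n_0}\,\PP(X^k\in\mathcal C\mid S_{n+n_0}=l).
\]
Summing over $\mathcal C\subseteq\mathcal A$ and using \eqref{eq:wt}, we get
\[
\PP(Y^{n,\p}|_I\in\mathcal A)\le\delta^{-n_0}\,\frac{\EE[\one(X^k\in\mathcal A)\,\Phi(S_{n+n_0})]}{\EE\Phi(S_{n+n_0})}.
\]
Each moment of $|S_k-k\hp|/\sqrt n$ is bounded, so Lemma \ref{lem:Z} and H\"older's inequality finish the proof.
\end{proof}

For the reverse comparison, call a word \emph{$h$-balanced} if both of the following hold.
\begin{enumerate}
\item[(a)] The weight of every prefix has all gaps at least $-4h$.
\item[(b)] The total weight $m$ satisfies $m_c\ge m_{c'}$ when $\hat p_c>\hat p_{c'}$, and $|m_c-m_{c'}|\le2h$ when $\hat p_c=\hat p_{c'}$.
\end{enumerate}

\begin{proposition}\label{prop:insert}
Let $0<\delta<1/2$ and $h=o(\sqrt n)$. Let $I$ be an interval obtained by removing $(\delta+o(1))n$ sites from each end of $[1,n]$. There is a constant $K$ such that, for large $n$ and every $h$-balanced word $x$ of length $|I|$,
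\[
\PP(Y^{n,\p}|_I=x)\ge\hp^{\wt(x)}/K.
\]
\end{proposition}

\begin{proof}
Write $\wt(x)=\sigma+z$, where $\sigma_c$ is the minimum of $\wt(x)_{c'}$ over the $c'$ with $\hat p_{c'}=\hat p_c$. By (b), $\sigma$ is a partition whose pinned gaps vanish, and $0\le z_c\le2h$. Let $m'$ and $m''$ be the numbers of sites before and after $I$. Put $k=m'+\sum_cz_c$ and $n'=k+m''$. Write $Y^{n',\p}=yy''$, where $y$ has length $k$.

By \eqref{eq:frob}, \eqref{eq:llt} and Lemma \ref{lem:schur}, the component of $X^k$ has shape $\nu$ with probability
\[
f^\nu s_\nu(\hp)\le Kk^{-\kappa/2}e^{-|\nu-k\hp|^2/(Kk)}.
\]
Call $\nu$ \emph{good} if $|\nu-k\hp|\le B\sqrt n$ and all its gaps are at least $\sqrt n/B$. By the last display and Proposition \ref{prop:compare}, we can fix $B$ such that $\wt(y)$ is good with probability at least $1/2$ for large $n$.

Let $\nu=\wt(y)$ be good. For large $n$, $\nu-z$ is a partition of $m'$ whose gaps exceed $4h$. By \eqref{eq:frob} and \eqref{eq:llt}, $f^{\nu-z}\hp^{\nu-z}\ge f^\nu\hp^\nu/K$. Take any highest word $y'$ of weight $\nu-z$. By (a), $y'x$ is highest, and its weight is $\nu+\sigma$. Hence $y'xy''$ is highest, and its weight has the same value of $\phi$ as that of $yy''$. Summing over the good $\nu$, and over $y'$ and $y''$, gives
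\[
\PP(Y^{n,\p}|_I=x)\ge\hp^{\wt(x)}\,\frac{Z_{n'}}{2KZ_n}.
\]
Finally $Z_{n'}\asymp Z_n$ by \eqref{eq:wt} and Lemma \ref{lem:Z}.
\end{proof}

\subsection{Limit theorems}

Write $Y=Y^{n,\p}$, $\eta=\eta_i(\hp)$ and $s=n\eta$. Note that $\rho(Y)=\br(Y)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conc} (ii)}]
Cut $Y$ into two halves. Proposition \ref{prop:compare} with $\alpha=1/2$ transfers the bound of part (i) for $\br$ to each half, with $Ke^{-x/2}$ on the right side. Now use \eqref{eq:add} and replace $x$ by a large multiple of $x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:LDP} (ii)}]
By Proposition \ref{prop:compare} and \eqref{eq:tail}, short intervals are negligible: for every $\eps>0$,
\begin{equation}\label{eq:short}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \max_{|I|\le2\delta n}\ s^{-1}\log\PP\big(\br(Y|_I)>\eps s\big)=-\infty.
\end{equation}

\emph{Upper bound.} Let $F$ be closed, let $F'$ be its closed $2\eps$-neighborhood, and let $k=\lfloor(1-\delta)n\rfloor$. For large $n$, \eqref{eq:add} and Proposition \ref{prop:compare} give
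\[
\PP(\br(Y)/s\in F)\le K\,\PP(\br(X^k)/s\in F')^\alpha+\PP\big(\br(Y|_{[k+1,n]})>\eps s\big).
\]
Apply part (i) and \eqref{eq:short}. Then let $\delta\to0$, $\alpha\to1$ and $\eps\to0$, using that $\Psi^*$ is good.

\emph{Lower bound.} Fix $u$ with $\Psi^*(u)<\infty$, and small $\eps,\delta>0$. Put
\[
M=\lfloor s^{3/4}\rfloor,\qquad L=\lfloor(1-2\delta)n/M\rfloor,\qquad h=\sqrt n\,s^{-1/8}.
\]
Then $L\eta\asymp s^{1/4}\to\infty$. Let $\mathcal A$ be the set of words of length $L$ with $|\br-uL\eta|<\eps L\eta$. By part (i), $\PP(X^L\in\mathcal A)\ge e^{-L\eta(\Psi^*(u)+\eps)}$ for large $n$.

We build a word $x$ from $M$ blocks in $\mathcal A$. Let $g$ be the weight of the blocks chosen so far. We impose two conditions on the next block.
\begin{enumerate}
\item[(1)] Its weight $m$ satisfies $m_c\ge m_{c'}$ if $\hat p_c>\hat p_{c'}$, and also if $\hat p_c=\hat p_{c'}$ and $g_c<g_{c'}$.
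\item[(2)] For each $j\le L$, the weight of its first $j$ letters is within $h$ of $j\hp$ in every coordinate.
\end{enumerate}
Every weight $m$ has a rearrangement that satisfies (1), and this rearrangement does not decrease $\hp^m$. Since $\mathcal A$ is a union of components, the number of its words of weight $m$ is symmetric in $m$. So (1) retains at least a fraction $1/N!$ of the probability of $\mathcal A$. By Hoeffding's maximal inequality, (2) fails with probability at most $2Ne^{-2h^2/L}$. This is negligible in comparison, because $h^2/L\asymp s^{1/2}$.

Hence, for large $n$, the words $x$ so obtained have total probability at least $e^{-s(\Psi^*(u)+2\eps)}$ under the law of $X^{ML}$. Each of them is $h$-balanced. Indeed, if $\hat p_c=\hat p_{c'}$, a block changes $g_c-g_{c'}$ by at most $2h$, and the change never has the same strict sign as $g_c-g_{c'}$. So $|g_c-g_{c'}|\le2h$ after every block, and the rest of (a) and (b) follows from (1) and (2).

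By Proposition \ref{prop:insert}, the middle $ML$ letters of $Y$ form such a word with probability at least $e^{-s(\Psi^*(u)+2\eps)}/K$. If $\delta$ is small enough, then by \eqref{eq:short} we may also require that both end pieces have $\br\le\eps s$, at the cost of a factor $1/2$. On this event \eqref{eq:add} gives $|\br(Y)/s-u|\le3\eps+2\delta|u|+o(1)$. Letting $\delta\to0$ and then $\eps\to0$ proves the lower bound.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:q}}]
If $q<1$ then $\hp=\p$, and if $q\ge1$ then $\hp$ is uniform. The two displayed expressions equal $n\eta_i^{(a)}(\hp)$ by \cite[Corollary 1.1]{KL} and continuity in $q$. They are of order $nq^i$ and $n/i^2$, so Theorem \ref{thm:conc} (ii) gives the claims on rows.

Let $q<1$. The same theorem shows that $\rho_i(Y)\ge m$ with probability close to one when $nq^i$ is large. On the other hand, $X^{n,\p}$ is highest with probability $Z_n\asymp1$, since here $\beta=n_0$. So \eqref{eq:fekete} gives $\PP(\rho_i(Y)\ge1)\le Knq^i$. This proves the claim on columns.
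\end{proof}

\section{The rate function from TBA}\label{sec:TBA}

By Lemma \ref{lem:basic}, we may assume that $\p$ is weakly decreasing. Let $C$ be the Cartan matrix of $sl_N$, and let $e_1,\dots,e_\kappa$ be the standard basis of $\mathbb R^\kappa$. Put $\langle\xi,\xi'\rangle=\xi\cdot C\xi'$, with norm $\|\cdot\|$. A symbol such as $y_j$ stands for the vector $(y_j^{(c)})_{1\le c\le\kappa}$.

\subsection{Solving the deformed Q-system}\label{sub:Q}

Put $z_c=p_0\cdots p_{c-1}$. For a positive solution of \eqref{eq:Q}, define
\begin{equation}\label{eq:xy}
y_j^{(c)}=\log\frac{Q_j^{(c)}}{z_c^j},\qquad x_j^{(c)}=e^{\theta_j^{(c)}}\frac{Q_j^{(c-1)}Q_j^{(c+1)}}{(Q_j^{(c)})^2}\in(0,1),\qquad\text{so that}\quad\Delta y_j^{(c)}=\log(1-x_j^{(c)}).
\end{equation}
For $t=0$ we have the classical solution $\mathring Q_j^{(c)}=s_{(j^c)}(\p)$, with corresponding $\mathring y$ and $\mathring x$. Let $k_c$ be the number of pairs $l<c\le l'$ with $p_l=p_{l'}$. Thus $k_a=0$ if $a$ is separated, and $k_a=b(r-b)$ if $a$ is tied.

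By the Jacobi--Trudi formula, $\mathring Q_j^{(c)}$ is for large $j$ a finite sum of terms $P(j)z^j$, with $P$ a polynomial and $z>0$. By Lemma \ref{lem:schur}, it is of order $j^{k_c}z_c^j$. So $\mathring Q_j^{(c)}/z_c^j$ is a polynomial of degree $k_c$ up to an exponentially small error. Therefore
\begin{equation}\label{eq:asym}
\nabla\mathring y_j=O(1/j),\qquad j^2\mathring x_j^{(c)}\to k_c.
\end{equation}
Inserting this form of $\mathring Q$ into \eqref{eq:eta} shows that $\eta_i\sim p_{a-1}\mathring x_i^{(a)}$, and that this decays exponentially when $k_a=0$.

Put $\tau=tC^{-1}e_a$, $\tau_j=\tau\one(j\ge i)$ and $\zeta_j=y_j-\mathring y_j$. Then \eqref{eq:Q} is equivalent to $\zeta_0=0$ and
\begin{equation}\label{eq:zeta}
\Delta\zeta_j^{(c)}=F_j^{(c)}\big(\langle e_c,\zeta_j-\tau_j\rangle\big),\qquad F_j^{(c)}(u)=\log\frac{1-\mathring x_j^{(c)}e^{-u}}{1-\mathring x_j^{(c)}}.
\end{equation}
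Each $F_j^{(c)}$ is increasing on $(\log\mathring x_j^{(c)},\infty)$ and vanishes at $0$.

\begin{lemma}\label{lem:exist}
The system \eqref{eq:zeta} has a unique bounded solution with $\zeta_0=0$. It satisfies $\nabla y_j\to0$, and
\begin{equation}\label{eq:apriori}
\|\zeta_j\|\le\frac ji\|\zeta_i\|\ \ (j\le i),\qquad\|\zeta_j-\tau\|\le\|\zeta_i-\tau\|\ \ (j\ge i),\qquad\|\zeta_i\|^2\le i\,t\,\nabla\zeta_i^{(a)}.
\end{equation}
Moreover, $\sup_j\|\zeta_j\|$ is bounded uniformly in $i$ and locally uniformly in $t$.
\end{lemma}

\begin{proof}
If a sequence $\xi$ satisfies $\langle\Delta\xi_j,\xi_j\rangle\ge0$, then $\Delta\|\xi_j\|\ge0$ by the Cauchy--Schwarz inequality. This applies to the difference of two solutions, because each $F_j^{(c)}$ is increasing. A bounded nonnegative convex sequence starting at $0$ vanishes, which proves uniqueness.

For $L>i$, fix $\zeta_0=0$ and $\zeta_L=\tau$, and minimize
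\[
\frac12\sum_{j=1}^L\|\nabla\zeta_j\|^2+\sum_{j=1}^{L-1}\sum_{c=1}^\kappa\int_0^{\langle e_c,\zeta_j-\tau_j\rangle}F_j^{(c)}(u)\,du
\]
subject to $\langle e_c,\zeta_j-\tau_j\rangle\ge\log\mathring x_j^{(c)}$. This function is continuous and coercive. As $F_j^{(c)}$ tends to $-\infty$ at the boundary, the minimizer is interior. So it solves \eqref{eq:zeta} for $0<j<L$, and in particular $\langle\Delta\zeta_j,\zeta_j-\tau_j\rangle\ge0$.

It follows that $\|\zeta_j\|$ is convex on $[0,i]$ and that $\|\zeta_j-\tau\|$ is convex on $[i-1,L]$. This gives the first two bounds in \eqref{eq:apriori}. Summing $\langle\Delta\zeta_j,\zeta_j-\tau_j\rangle\ge0$ by parts gives
\[
\sum_{j=1}^L\|\nabla\zeta_j\|^2\le\langle\tau,\nabla\zeta_i\rangle=t\,\nabla\zeta_i^{(a)}.
\]
This implies the third bound, and also that the sum is at most $\|\tau\|^2$. Hence $\zeta$ is bounded uniformly in $L$. A subsequential limit as $L\to\infty$ is a bounded solution satisfying \eqref{eq:apriori}.

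By \eqref{eq:xy}, $y^{(c)}_j$ is concave in $j$, and it differs from $\mathring y^{(c)}_j$ by a bounded amount. So $\nabla y_j^{(c)}$ decreases to $0$. With $h=\lfloor i/2\rfloor$, \eqref{eq:asym} and \eqref{eq:apriori} give
\[
0\le\nabla y_i^{(a)}\le\frac{y_i^{(a)}-y_h^{(a)}}{i-h}\le\frac{K(1+\|\zeta_i\|)}i.
\]
By \eqref{eq:asym}, the same upper bound holds for $|\nabla\zeta_i^{(a)}|$. Thus $\|\zeta_i\|^2\le K|t|(1+\|\zeta_i\|)$, and the last assertion follows from \eqref{eq:apriori}.
\end{proof}

\subsection{The Fermionic formula and the free energy}

For a $\kappa$-tuple $\mu$ of Young diagrams, let $m_j^{(c)}$ be the number of columns of length $j$ in $\mu^{(c)}$. The vacancies are $v_j=ne_1-C\sum_l\min(j,l)m_l$. We use the following result of \cite{KKR,Sa}, as recalled in \cite[Section 7.1]{KL}. The number of highest words of length $n$ with diagrams $\mu$ is
\[
\mathcal F(\mu)=\prod_{c,j}\binom{v_j^{(c)}+m_j^{(c)}}{m_j^{(c)}}
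\]
if all vacancies are nonnegative, and is zero otherwise. All these words have the same weight $\lambda$, given by $|\mu^{(c)}|=\lambda_c+\dots+\lambda_\kappa$. The identity \eqref{eq:identity} below allows us to justify the variational computation of \cite{KL,KLO} in the presence of a tilt.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate} (i)}]
Existence and uniqueness were shown in Lemma \ref{lem:exist}. Let $\mu$ have nonnegative vacancies. We have $\Delta v_j=Cm_j$, $v_0=ne_1$ and $y_0=0$. Moreover $v_j$ is eventually constant and $\nabla y_j\to0$. So summation by parts gives
\[
\sum_{j\ge1}\big(m_j\cdot Cy_j-v_j\cdot\Delta y_j\big)=ny_1^{(1)}.
\]
By \eqref{eq:xy}, $(Cy_j)^{(c)}=\theta_j^{(c)}+j\log(p_c/p_{c-1})-\log x_j^{(c)}$. Substituting and exponentiating, we find
\begin{equation}\label{eq:identity}
\mathcal F(\mu)\,\p^\lambda e^{t\rho_i^{(a)}}=\big(Q_1^{(1)}\big)^n\prod_{c,j}\binom{v_j^{(c)}+m_j^{(c)}}{m_j^{(c)}}\big(x_j^{(c)}\big)^{m_j^{(c)}}\big(1-x_j^{(c)}\big)^{v_j^{(c)}}.
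\end{equation}
Now $\EE e^{t\br_i(X^{n,\p})}=\sum_\mu\mathcal F(\mu)s_\lambda(\p)e^{t\rho_i^{(a)}}$. The sum has $e^{O(\sqrt n)}$ terms, and $1\le s_\lambda(\p)/\p^\lambda\le Kn^{n_0}$. Each factor of the product in \eqref{eq:identity} is a binomial probability. Hence $\Lambda_i(t)\le\log Q_1^{(1)}$.

For the reverse inequality, fix $L\ge2$ and solve the linear system
\[
-\Delta\varphi_j+C\xi_j=0\ \ (1\le j\le L),\qquad\xi_j^{(c)}=\frac{x_j^{(c)}}{1-x_j^{(c)}}\,\varphi_j^{(c)},\qquad\varphi_0=e_1,\quad\varphi_{L+1}=\varphi_L.
\]
Its matrix in the unknowns $\varphi_1,\dots,\varphi_L$ is irreducible, has nonpositive off-diagonal entries, and has nonnegative column sums that are not all zero. Such a matrix has an entrywise positive inverse. So there is a solution with $\varphi_j^{(c)}>0$ for $1\le j\le L$, and it satisfies $\varphi_j=e_1-C\sum_{l\le L}\min(j,l)\xi_l$.

Take $m_j^{(c)}=\lfloor n\xi_j^{(c)}\rfloor$ for $j\le L$, and $m_j=0$ for $j>L$. Then $v_j=n\varphi_{\min(j,L)}+O(1)$ is positive for large $n$. By Stirling's formula, the factors in \eqref{eq:identity} with $j\le L$ are $e^{o(n)}$. For $j>L$ the vacancies are the gaps of $\lambda$, so they are at most $n$. Therefore
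\[
\Lambda_i(t)\ge\log Q_1^{(1)}+\sum_c\sum_{j>L}\log(1-x_j^{(c)})=\log Q_1^{(1)}-\sum_c\nabla y_{L+1}^{(c)}.
\]
Letting $L\to\infty$ proves the first equality in \eqref{eq:Lambda}.

For the second we use the first conserved quantity of the Q-system (cf.\ \cite{DK}). Put
\[
r_j^{(c)}=\frac{Q_j^{(c)}}{Q_{j-1}^{(c)}},\qquad P_j=\sum_{c=1}^N\frac{r_j^{(c)}}{r_j^{(c-1)}},\qquad h_j^{(c)}=\frac{Q_{j-1}^{(c-1)}Q_j^{(c+1)}}{Q_{j-1}^{(c)}Q_j^{(c)}},
\]
and $x_j^{(0)}=x_j^{(N)}=0$. The definitions give
\[
r_{j+1}^{(c)}=r_j^{(c)}(1-x_j^{(c)}),\qquad e^{\theta_j^{(c)}}h_j^{(c)}=x_j^{(c)}\frac{r_j^{(c)}}{r_j^{(c-1)}},\qquad e^{\theta_j^{(c)}}h_{j+1}^{(c)}=x_j^{(c)}\frac{r_{j+1}^{(c+1)}}{r_{j+1}^{(c)}}.
\]
It follows that
\[
P_j-\sum_{c=1}^\kappa e^{\theta_j^{(c)}}h_j^{(c)}=\sum_{c=1}^N\frac{r_{j+1}^{(c)}}{r_j^{(c-1)}}=P_{j+1}-\sum_{c=1}^\kappa e^{\theta_j^{(c)}}h_{j+1}^{(c)}.
\]
The cases $j<i$ give $P_i-\sum_ch_i^{(c)}=P_1-\sum_ch_1^{(c)}=Q_1^{(1)}$. Since $r_j^{(c)}\to z_c$ and $x_j^{(c)}\to0$, the cases $j\ge i$ give $P_i-\sum_ce^{\theta_i^{(c)}}h_i^{(c)}=p_0+\dots+p_\kappa=1$. Subtracting, we get $Q_1^{(1)}-1=(e^t-1)h_i^{(a)}$.
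\end{proof}

\begin{remark}\label{rem:domain}
For constant $i$, $\Psi^*(u)$ is finite exactly when $0\le u\eta_i\le(N-a)/(Ni)$. Indeed, $C^{-1}$ has positive entries, so $v_i\ge0$ gives $i\br_i\le n(C^{-1})_{a1}=n(N-a)/N$. For $n=kNi$, equality holds when each $\mu^{(c)}$ consists of $k(N-c)$ columns of length $i$, and this tuple has nonnegative vacancies. The value $0$ is attained by the zero word. Every word has probability at least $(\min_cp_c)^n$, so the claim follows from the LDP and convexity.
\end{remark}

\subsection{The limit of large depth}

By \eqref{eq:eta} and \eqref{eq:Lambda}, with $\zeta^{(0)}=\zeta^{(N)}=0$,
\begin{equation}\label{eq:ratio}
e^{\Lambda_i(t)}-1=(e^t-1)\,\eta_i\exp\big(\zeta_{i-1}^{(a-1)}+\zeta_i^{(a+1)}-\zeta_{i-1}^{(a)}-\zeta_i^{(a)}\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate} (ii)}]
Regard $\zeta_j$ as a piecewise linear function of $x=j/i$. By Lemma \ref{lem:exist}, its norm is at most $K\min(x,1)$. By \eqref{eq:asym} and \eqref{eq:zeta}, $i^2\Delta\zeta_j$ stays bounded on compact subsets of $(0,\infty)$ as $i\to\infty$. So these functions are precompact for locally uniform convergence. Each limit is a bounded $C^1$ solution of
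\begin{equation}\label{eq:limit}
\zeta_c''(x)=k_c\,x^{-2}\Big(1-e^{t\one(c=a,\,x>1)-(C\zeta(x))_c}\Big)\quad(1\le c\le\kappa,\ x\ne1),\qquad\zeta(0+)=0.
\end{equation}
For two such solutions, $\|\zeta-\tilde\zeta\|^2$ is convex, bounded and zero at $0+$, so it vanishes. Thus \eqref{eq:limit} has exactly one bounded $C^1$ solution, and the whole sequence converges to it.

When $\p$ is uniform on $r$ letters and $a=b$, the system \eqref{eq:limit} is \eqref{eq:Toda}. This proves the first assertion. For general $\p$, if $a$ is separated, then $k_a=0$ and the solution is zero. If $a$ is tied of type $(r,b)$, then $k_{a-b+c}=c(r-c)$ for $0\le c\le r$. The solution is then that of \eqref{eq:Toda}, placed at the indices $a-b+c$ and extended by zero. Since $\eta_i\to0$, the limit of $\Lambda_i/\eta_i$ follows from \eqref{eq:ratio}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:CLT}}]
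Let $i\to\infty$ and $t\to0$ together. For $j\ge i$, \eqref{eq:asym}--\eqref{eq:apriori} give $\|\Delta\zeta_j\|\le Kj^{-2}(\|\zeta_i\|+|t|)$. Since $\nabla\zeta_i=-\sum_{j\ge i}\Delta\zeta_j$, \eqref{eq:apriori} yields $\|\zeta_i\|^2\le K|t|(\|\zeta_i\|+|t|)$. Thus $\sup_j\|\zeta_j\|\le K|t|$. The preceding argument now shows that $\zeta/t$ converges to the unique bounded solution $\chi$ of the linearization of \eqref{eq:limit}.

If $a$ is separated, then $\chi=0$. If $a$ is tied, restrict to its $r-1$ indices and use the matrices $C$ and $D$ of the theorem. Then $u=C\chi$ solves
\[
u''=x^{-2}\,CD\,\big(u-e_b\one(x>1)\big).
\]
The matrix $CD$ is diagonalizable with positive eigenvalues. On an eigenspace with eigenvalue $l(l+1)$, $l>0$, the function $u$ is a multiple of $x^{l+1}$ for $x<1$, and $u-e_b$ is a multiple of $x^{-l}$ for $x>1$. Matching values and derivatives at $1$ gives $u(1)=\frac l{2l+1}e_b$ on this eigenspace. Hence $e_b-2u(1)=(I+4CD)^{-1/2}e_b$, and $1-2u_b(1)=\sigma^2$.

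In both cases, \eqref{eq:ratio} gives $\Lambda_i(t)/\eta_i=t+\sigma^2t^2/2+o(t^2)$. Taking $t=v/\sqrt{s_n}$ in \eqref{eq:fekete}, we conclude that
\[
\log\EE\exp\Big(v\,\frac{\br_{i_n}(X^{n,\p})-s_n}{\sqrt{s_n}}\Big)\longrightarrow\frac{\sigma^2v^2}2\qquad\text{for every }v\in\mathbb R.\qedhere
\]
\end{proof}

\end{document}
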